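\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand\Ex{{\mathbf E}}
\newcommand\Prob{{\mathbf P}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\one{{\mathbf 1}}
\newcommand\cG{{\mathcal G}}
\newcommand\cT{{\mathcal T}}
\newcommand\bra[1]{\langle #1\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Anomalously localized states in the Wegner orbital model: a Kac--Rice approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the upper tail of an entry of a bulk eigenvector in Wegner's orbital model on a torus, when the number of orbitals is large compared with the number of sites. In two dimensions, the tail crosses over from the Porter--Thomas law to a log-normal law, according to the formula predicted by Fal'ko and Efetov and with their constant. Beyond an explicit threshold it becomes a power law. The tail is a stretched exponential in dimension one and a power law in dimensions three and higher. These results follow from a large deviation estimate, with an explicit rate function, for the envelope of an eigenvector on an arbitrary graph.
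\end{abstract}

\section{Introduction}

The Wegner orbital model \cite{Wegner,PSSS}, also called the block band matrix, describes a quantum particle with $W$ internal states at each site of a finite set $\Lambda$. Let $n=|\Lambda|\ge2$ and $N=nW$. Let $J=(J_{xy})_{x,y\in\Lambda}$ be a symmetric irreducible stochastic matrix with positive diagonal. The Hamiltonian $H$ is an $N\times N$ real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) matrix made of $W\times W$ blocks $H_{xy}$. The block $H_{xy}$ vanishes if $J_{xy}=0$, and the other blocks have joint density proportional to
\begin{equation}\label{model}
 \exp\Big(-\frac{\beta W}{4}\sum_{x,y\,:\,J_{xy}>0}\frac{\|H_{xy}\|_{HS}^2}{J_{xy}}\Big).
\end{equation}
Thus an off-diagonal entry of $H$ in the block $(x,y)$ has variance $J_{xy}/W$. The main example is the torus
\begin{equation}\label{torus}
 \Lambda=(\Z/L\Z)^d,\quad J_{xx}=1-2dj,\quad J_{xy}=j\ \text{ for neighbors }x,y,\quad \Big(0<j<\frac1{2d}\Big),
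\end{equation}
with all other entries of $J$ equal to zero.

Let $(E_k,\psi_k)$ be the eigenvalues and normalized eigenvectors of $H$. The mean measure $\Ex\sum_k\delta_{(E_k,\psi_k)}$, with eigenvectors taken up to a phase, has a density (Lemma~\ref{lem:KR}). Normalizing this density at a fixed energy $E$ gives a probability measure $\Prob_E$, the law of an eigenvector $\psi$ with eigenvalue $E$. We fix a site $o$, the origin in the case of the torus, and study the intensity $N|\psi(o,1)|^2$ of the first orbital at $o$.

For a mean-field matrix, the intensity exceeds a level $1\ll u\ll N$ with probability roughly $e^{-\beta u/2}$. This is the tail of the Porter--Thomas law. In a disordered metal, much heavier tails are expected, caused by rare \emph{anomalously localized states}. Altshuler, Kravtsov and Lerner \cite{AKL} predicted log-normal tails for mesoscopic quantities in and near two dimensions. Using a saddle-point method of Muzykantskii and Khmelnitskii \cite{MK} for the supersymmetric $\sigma$-model, Fal'ko and Efetov \cite{FE1,FE2} obtained the following form of the tail of the intensity in a two-dimensional sample of size $L$:
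\begin{equation}\label{FE}
 \exp\Big(-\frac{\beta\pi g}{4\log L}\,(z^2+2z)\Big),\qquad\text{where } ze^z=\frac{u\log L}{\pi g}.
\end{equation}
Here $g=2\pi\nu D$ is the dimensionless conductance, expressed through the density of states $\nu$ and the diffusion constant $D$. For small $z$ this is the Porter--Thomas tail, and for large $z$ it is log-normal. For a wire, the $\sigma$-model gives a stretched exponential \cite{FM}. In three dimensions, both log-normal \cite{FE2} and log-cube tails have been proposed. The use of the $\sigma$-model for such rare events was questioned by Smolyarenko and Altshuler \cite{SA}. We refer to \cite[Section~4]{Mirlin} for a review. None of these derivations is rigorous.

The rigorous theory of eigenvectors of band matrices has concentrated on their typical behavior. Delocalization is known in dimension one \cite{YY} and in dimension two \cite{DYYY}, in the latter case even for polylogarithmic band width \cite{LY}. See \cite{GR} for quantum unique ergodicity and the critical regime in dimension one. Large deviation principles for matrices with a variance profile are known for the largest eigenvalue \cite{Husson,DGH}. To our knowledge, no matching upper and lower bounds have been proved for the probability of an anomalously localized state in the bulk of a metallic sample.

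In this paper we prove \eqref{FE} for the orbital model with many orbitals, find the amplitude at which it stops being valid, and treat all other dimensions. For the model \eqref{torus}, the physical parameters are $\nu=W\sqrt{4-E^2}/(2\pi)$ and $D=j\sqrt{4-E^2}$. Accordingly, we define
\[
 \kappa=1-\frac{E^2}{4},\qquad g=4\kappa jW,\qquad \alpha_c=\frac{1}{\pi\kappa j}.
\]

\begin{theorem}\label{thm:main}
Consider the model \eqref{torus} with $\beta,d,j$ fixed, and fix $\delta\in(0,1)$. Let $W,L\to\infty$, and let $E\in[-2+\delta,2-\delta]$ and $u\ge0$ depend on $W$ and $L$. Then
\begin{equation}\label{main}
 \log\Prob_E\big(N|\psi(o,1)|^2\ge u\big)=-(1+o(1))\,\Phi(u)+O(L^d\log N)
\end{equation}
in each of the following cases.
\begin{itemize}
\item[\rm(i)] $d=2$ and $u\le WL^{2-\delta}$. With $z\ge0$ as in \eqref{FE},
\[
 \Phi(u)=\begin{cases}
 \dfrac{\beta\pi g}{4\log L}\,(z^2+2z), &\text{if } u\le 4WL^{\alpha_c},\\[3mm]
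 2\beta W\Big(1+\log\dfrac{u}{4W}-\dfrac{\alpha_c}{2}\log L\Big), &\text{if } u>4WL^{\alpha_c}.
 \end{cases}
\]
\item[\rm(ii)] $d=1$, $uL/W\to\infty$ and $u/N\to0$. Here $\Phi(u)=2\beta\sqrt{gu/L}$.
\item[\rm(iii)] $d\ge3$, $u/W\to\infty$ and $u\le N/8$. Here $\Phi(u)=\beta dW\log(u/W)$.
\end{itemize}
\end{theorem}

The estimate \eqref{main} identifies the exponent when $\Phi(u)\gg L^d\log N$. In particular, it gives the crossover \eqref{FE} for $z$ of order one when $L^2\log^2W=o(W)$. For the far tail, note that $L^2=o(W)$ implies $L^2\log N=o(W\log L)$. This yields the following.

\begin{corollary}\label{cor:lognormal}
Let $d=2$, and fix $|E|<2$ and $0<\alpha<2$. Then as $L\to\infty$ with $L^2/W\to0$,
\[
 \frac{1}{W\log L}\log\Prob_E\big(N|\psi(o,1)|^2\ge WL^\alpha\big)\to
 \begin{cases}-\beta\pi\kappa j\,\alpha^2,&\text{if }\alpha\le\alpha_c,\\
 -\beta(2\alpha-\alpha_c),&\text{if }\alpha>\alpha_c.\end{cases}
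\]
\end{corollary}

If $j\le1/(2\pi)$, the log-normal law therefore holds for every $\alpha<2$. For the usual choice $j=1/5$ and $E=0$, it breaks down at $\alpha_c=5/\pi$. The physical prediction is made for all $L$ below the localization length. We prove it only in the range of sizes just described.

The tails come from a general result on the envelope of an eigenvector. Put
\[
 r_x=\sum_{i=1}^W|\psi(x,i)|^2,\qquad t_x=\log\frac{r_x}{r_o},\qquad t\in\cT:=\{t\in\R^\Lambda:t_o=0\}.
\]
For $t\in\R^\Lambda$, let $m_x=m_x(t)=\sum_yJ_{xy}e^{t_y-t_x}$. We identify $m$ with a diagonal matrix and define
\begin{equation}\label{rate}
 S_E(t)=\sum_{x\in\Lambda}\log m_x+E^2\Big(\bra{\one,(m+J)^{-1}\one}-\frac n2\Big).
\end{equation}
A pair of distinct sites with $J_{xy}>0$ is called an edge. We write $\|\nabla t\|$ for the sum of $|t_x-t_y|$ over the edges, and $w=\beta W/2$.

\begin{theorem}\label{thm:envelope}
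Assume that all nonzero entries of $J$ are at least $j_0>0$, and that $|E|\le2-\delta$. There is a constant $C=C(j_0,\delta)$ such that for $W\ge C$, the density $p_E$ of $t$ under $\Prob_E$ satisfies
\[
 |\log p_E(t)+wS_E(t)|\le C\big(n\log N+\|\nabla t\|\big),\qquad t\in\cT.
\]
The function $S_E$ is nonnegative and vanishes on $\cT$ only at $t=0$. In particular, for fixed $J$ and $E$, as $W\to\infty$, the envelope $t$ obeys a large deviation principle with speed $w$ and good rate function $S_E$.
\end{theorem}

We briefly describe the method. Eigenpairs are zeros of the Gaussian field $(E,\psi)\mapsto(H-E)\psi$, so their density is given by the Kac--Rice formula. This point of view was developed by Fyodorov \cite{Fyodorov} for non-Hermitian matrices, and by Fyodorov, Shcherbina and Shcherbina \cite{FSS} for the Rosenzweig--Porter model. In the orbital model, the Gaussian density in that formula produces $e^{-wS_E}$. The conditional determinant does not have to be computed: the conditioning affects only $n$ of the $N$ rows, and a comparison with the determinant of the remaining block suffices. The main analytic step is a convexity property of $S_E$ in the variables $\log m_x$. It reduces sharp lower bounds on $S_E$, in the whole bulk, to the construction of flows. A flow of small strength gives the Dirichlet energy, and hence the log-normal law. However, at most one unit of flow can leave a site, so at most $2d$ units can reach $o$. This saturation produces the power laws.

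Section 2 establishes the properties of the rate function. Theorem~\ref{thm:envelope} is proved in Section 3, and Theorem~\ref{thm:main} in Section 4. Section 5 contains some remarks. Throughout, $|E|\le2-\delta$ and $W\ge3$. Unless stated otherwise, the positive constants $C,c$ depend only on $j_0$ and $\delta$. On the torus, $j_0=\min\{j,1-2dj\}$.

\section{The rate function}

We write $\ell_x=\log m_x$, $S_0(t)=\sum_x\ell_x$ and $G(m)=\bra{\one,(m+J)^{-1}\one}$. These quantities, as well as $r_x=e^{t_x}/\sum_ye^{t_y}$, do not change when a constant is added to $t$. Note that $m_x=(Jr)_x/r_x$, and that every site has at most $1/j_0$ neighbors. Products and powers of vectors are taken entrywise.

\begin{lemma}\label{lem:admissible}
Let $\mu$ be a positive vector such that $Jv\le\mu v$ entrywise for some positive vector $v$. Then $2j_0\le\mu+J\le2\mu$ as quadratic forms. This applies in particular to $\mu=m(t)$.
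\end{lemma}

\begin{proof}
From $2|f_xf_y|\le f_x^2v_y/v_x+f_y^2v_x/v_y$ we get $\bra{|f|,J|f|}\le\bra{f,\mu f}$. This gives the upper bound. It also gives
\[
 \bra{f,(\mu+J)f}\ge\bra{|f|,J|f|}+\bra{f,Jf}\ge2\sum_xJ_{xx}f_x^2 .
\]
For $\mu=m(t)$, take $v=r$.
\end{proof}

The next lemma is the convexity property mentioned in the introduction.

\begin{lemma}\label{lem:convex}
For every $t\in\R^\Lambda$ and every $f\colon\Lambda\to[0,1/2]$,
\[
 S_E(t)\ge\sum_x\omega_x\ell_x-E^2\sum_x\Big(\frac12-f_x\Big),\qquad \omega_x:=1-E^2f_x\big(1-(Jf)_x\big).
\]
\end{lemma}

\begin{proof}
By continuity, we may assume that $f>0$. Put $m^*=(1-Jf)/f$. Then $m^*\ge1$ and $(m^*+J)f=\one$. For $0\le\theta\le1$, let $\mu=m^\theta(m^*)^{1-\theta}$. Jensen's inequality gives
\[
 J(r^\theta)\le(Jr)^\theta=m^\theta r^\theta\le\mu r^\theta .
\]
Hence $(\mu+J)^{-1}\ge(2\mu)^{-1}$ by Lemma~\ref{lem:admissible}. With $v=(\mu+J)^{-1}\one$ and $k=\ell-\log m^*$, we compute
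\begin{align*}
 \frac{d}{d\theta}G(\mu)&=-\sum_xk_x\mu_xv_x^2,\\
 \frac{d^2}{d\theta^2}G(\mu)&=2\bra{k\mu v,(\mu+J)^{-1}k\mu v}-\sum_xk_x^2\mu_xv_x^2\ge0 .
\end{align*}
Thus $G(\mu)$ lies above its tangent at $\theta=0$, where $v=f$. Since $\log m^*\ge0$, it follows that
\[
 G(m)\ge\sum_xf_x-\sum_xm_x^*f_x^2(\ell_x-\log m_x^*)\ge\sum_xf_x-\sum_xf_x\big(1-(Jf)_x\big)\ell_x.
\]
It remains to substitute this into \eqref{rate}.
\end{proof}

\begin{corollary}\label{cor:basic}
For all $t,s\in\R^\Lambda$, the following hold.
\begin{itemize}
\item[\rm(i)] $S_E(t)\ge\kappa S_0(t)\ge0$, and $S_E(t)=0$ if and only if $t$ is constant.
\item[\rm(ii)] $\|\nabla t\|\le C(S_E(t)+n)$.
\item[\rm(iii)] $|S_E(t+s)-S_E(t)|\le Cn\|s\|_\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) Take $f=1/2$ in Lemma~\ref{lem:convex}. By Jensen's inequality and the symmetry of $J$,
\[
 S_0(t)\ge\sum_{x,y}J_{xy}(t_y-t_x)=0 .
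\]
Equality forces $t$ to be constant, because $J$ is irreducible with positive diagonal. For constant $t$, we have $m=\one$ and $G(m)=n/2$.

(ii) We have $\ell_x\ge\log j_0+\max_{y\sim x}(t_y-t_x)_+\ge\log j_0+j_0\sum_{y\sim x}(t_y-t_x)_+$. Summing over $x$ gives $S_0(t)\ge j_0\|\nabla t\|+n\log j_0$, and we apply (i).

(iii) Along the segment from $t$ to $t+s$, the derivative of each $\ell_x$ is at most $2\|s\|_\infty$ in absolute value. With $v=(m+J)^{-1}\one$, the derivative of $G(m)$ is then bounded by
\[
 2\|s\|_\infty\bra{v,mv}\le2\|s\|_\infty\big(G(m)+|v|^2\big)\le Cn\|s\|_\infty,
\]
by Lemma~\ref{lem:admissible}.
\end{proof}

We also need a bound in the opposite direction.

\begin{lemma}\label{lem:upper}
For every $t\in\R^\Lambda$ and every $V\subset\Lambda$,
\[
 S_E(t)\le\sum_{x\in V}\ell_x+\kappa\sum_{x\notin V}\ell_x+C\sum_{x\notin V}(m_x-1)^2+C|V|.
\]
\end{lemma}

\begin{proof}
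Let $f=\frac12\one_{V^c}$ and $\xi=\one-(m+J)f$. Then
\[
 G(m)=2\sum_xf_x-\bra{f,(m+J)f}+\bra{\xi,(m+J)^{-1}\xi}.
\]
Since $\bra{f,Jf}\ge(n-2|V|)/4$ and $m_x-1\ge\ell_x$, the first two terms add up to at most $n/2-\frac14\sum_{x\notin V}\ell_x$. Moreover,
\[
 2\xi=(1-m)\one_{V^c}+\one_V+J\one_V .
\]
By Lemma~\ref{lem:admissible}, the last term is therefore at most $C\sum_{x\notin V}(m_x-1)^2+C|V|$.
\end{proof}

\section{The law of the envelope}

We use the Kac--Rice formula in the following form \cite[Theorem~6.2]{AW}. Let $F$ be a Gaussian field on an open subset of $\R^k$, with values in $\R^k$ and $C^1$ paths. Assume that $F(p)$ is nondegenerate for every $p$, and that almost surely $\det F'(p)\ne0$ at every zero of $F$. Then the expected number of zeros in a Borel set is the integral over that set of
\[
 \Ex\big[|\det F'(p)|\,\big|\,F(p)=0\big]\times\big(\text{density of $F(p)$ at }0\big).
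\]

List the $n$ coordinates $(x,1)$ first, and write
\[
 H=\begin{pmatrix}K&B^*\\B&H'\end{pmatrix}.
\]
The three blocks $K,B,H'$ are independent. A superscript $(o)$ will mean that the row and the column with index $o$, or $(o,1)$, are deleted. For $t\in\cT$, let $a=\sqrt r\in\R^\Lambda$ and
\[
 Z(t)=\Ex\big[|\det(H-E)^{(o)}|^\beta\,\big|\,Ka=Ea,\ Ba=0\big].
\]

\begin{lemma}\label{lem:KR}
The measure $\Ex\sum_k\delta_{(E_k,\psi_k)}$ has a density, which depends on $\psi$ only through $r$. At a fixed energy $E$, the induced density of $t\in\cT$ is proportional to
\begin{equation}\label{exact}
 e^{-wS_E(t)}\ \frac{\prod_xm_x^{\beta/2}}{r_o\,\det(m+J)^{1/2}\,\big(\det(m-J)^{(o)}\big)^{(\beta-1)/2}}\ Z(t).
\end{equation}
\end{lemma}

\begin{proof}
Almost surely, the spectrum of $H$ is simple and no eigenvector has a zero coordinate. Indeed, the exceptional matrices are zeros of a discriminant, or of the resultant of the characteristic polynomials of $H$ and of one of its principal minors. To see that these polynomials do not vanish identically, take a diagonal matrix with distinct entries and add $\varepsilon$ times the adjacency matrix of a spanning tree of the graph of nonzero variances. For small $\varepsilon$, the $i$th coordinate of the eigenvector close to the $k$th basis vector is asymptotic to a nonzero multiple of $\varepsilon^{\operatorname{dist}(i,k)}$.

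We may therefore work on the open part of the projective space where all $r_x$ are positive. In a local chart, choose a smooth unit representative $\psi$ and a smooth orthonormal frame of the real vector space $\{v:\bra{\psi,v}\in\R\}$. Let $F(E,\psi)$ be the coordinate vector of $(H-E)\psi$ in this frame. Both the domain and the range of $F$ have real dimension $\beta(N-1)+1$. At a zero, the derivative of $F$ maps $(\dot E,\dot\psi)$, with $\dot\psi\perp\psi$, to $-\dot E\psi+(H-E)\dot\psi$. Its Jacobian is $|\det((H-E)|_{\psi^\perp})|^\beta$, which is almost surely nonzero.

The law of $H$ is invariant under block diagonal orthogonal ($\beta=1$) or unitary ($\beta=2$) conjugations. Hence the Kac--Rice integrand depends on $\psi$ only through $r$, and we may take $\psi=(a,0)$. Then $H\psi=(Ka,Ba)$. If $H\psi=E\psi$, the adjugate of $H-E$ equals $\det((H-E)|_{\psi^\perp})\,\psi\psi^*$. The conditional expectation of the Jacobian is thus $r_o^{-\beta}Z(t)$.

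We now compute the density of $F$ at zero, omitting factors that do not depend on $r$. The computation also shows that $F(E,\psi)$ is nondegenerate. Let $D_a=\diag(a)$. There are three independent parts.

First, the entries of $Ba$ are independent, and the $W-1$ entries at the site $x$ have variance $m_xr_x/W$. Their density at zero is
\[
 \prod_x(m_xr_x)^{-w+\beta/2}.
\]

Second, the vector $(\operatorname{Re}K)a$ has covariance $(\beta W)^{-1}D_a(m+J)D_a$. Its density at $Ea$ is
\[
 \prod_xr_x^{-1/2}\,\det(m+J)^{-1/2}\,e^{-wE^2G(m)}.
\]

Third, if $\beta=2$, the vector $(\operatorname{Im}K)a$ takes values in $a^\perp$ and has covariance $(2W)^{-1}D_a(m-J)D_a$. Since $J$ is irreducible, the kernel of this matrix is spanned by $a$. By the adjugate identity used above, the density at zero is
\[
 \Big(r_o^{-2}\prod_xr_x\cdot\det(m-J)^{(o)}\Big)^{-1/2}.
\]

Finally, under the uniform measure on the sphere, $r$ has density proportional to $\prod_xr_x^{w-1}$ on the simplex. The change of variables from $r$ to $t$ contributes the factor $\prod_xr_x$. In the product of all these terms, the powers of $\prod_xr_x$ cancel and $r_o$ appears with the power $-1$. This gives \eqref{exact}.
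\end{proof}

To estimate $Z(t)$, we use the following property of multi-affine polynomials. We write $\|\cdot\|_\beta$ for the norm in $L^\beta$.

\begin{lemma}\label{lem:affine}
Let $P$ be a complex polynomial that is affine in each of its variables. Let $X_1,\dots,X_k$ be independent real Gaussian variables with standard deviations at least $\sigma$. Then for every $I\subset\{1,\dots,k\}$,
\[
 \|\partial_IP(X)\|_\beta\le(2/\sigma)^{|I|}\,\|P(X)\|_\beta .
\]
\end{lemma}

\begin{proof}
If $Y$ is a standard Gaussian variable and $p,q$ are complex numbers, then symmetry and the triangle inequality give $\|pY+q\|_\beta\ge|p|\,\|Y\|_\beta\ge|p|/2$. Apply this to one variable at a time, conditionally on the others.
\end{proof}

\begin{lemma}\label{lem:Z}
Let $Z_0=\Ex|\det(H'-E)|^\beta$, which is positive and does not depend on $t$. Then
\[
 N^{-Cn}e^{-\beta\|\nabla t\|}\,Z_0\le Z(t)\le N^{Cn}Z_0 .
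\]
\end{lemma}

\begin{proof}
The conditioning does not affect $H'$, and it leaves $K,B,H'$ independent. Let $q(K)=w\sum_{x,y}|K_{xy}|^2/J_{xy}$, so that the unconditioned density of $K$ is proportional to $e^{-q/2}$. After conditioning, $K=\bar K+K^\circ$. Here $\bar K$ minimizes $q$ subject to $Ka=Ea$, and $K^\circ$ is a standard Gaussian vector in the space $\{K:Ka=0\}$ equipped with the quadratic form $q$.

\emph{Lower bound.} Fix a spanning tree of $\Lambda$ rooted at $o$, and let $x'$ be the parent of $x\ne o$. The unit vectors
\[
 b_x=\frac{a_{x'}e_x-a_xe_{x'}}{\sqrt{r_x+r_{x'}}},\qquad x\ne o,
\]
are orthogonal to $a$. The matrices $b_xb_x^T$ therefore belong to the above space, and
\[
 q\Big(\sum_x\zeta_xb_xb_x^T\Big)\le\frac{w}{j_0}\Big(\sum_x|\zeta_x|\Big)^2\le\frac{N}{j_0}\,|\zeta|^2 .
\]
Comparing covariances, we can write $K$ in distribution as $\tilde K+\sum_xX_xb_xb_x^T$, where the $X_x$ are centered Gaussian variables of variance $j_0/N$, independent of each other and of $\tilde K$.

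The determinant of $(H-E)^{(o)}$ is affine in each $X_x$. By the Schur complement formula, the coefficient of $\prod_xX_x$ is $\det(H'-E)(\det b)^2$, where $b$ is the square matrix whose columns are the $b_x$ with the coordinate $o$ removed. This matrix is triangular if the sites are ordered by depth in the tree. Hence
\[
 (\det b)^2=\prod_{x\ne o}\frac{r_{x'}}{r_x+r_{x'}}\ge2^{-n}e^{-\|\nabla t\|}.
\]
The lower bound follows from Lemma~\ref{lem:affine}.

\emph{Upper bound.} Let $\eta=N^{-2}$. Since $(H-E)^{(o)}$ is Hermitian, adding $i\eta$ increases the modulus of its determinant. By the Schur complement formula,
\[
 |\det(H-E)^{(o)}|\le|\det(H'-E+i\eta)|\,\big(\|K\|+3+\eta^{-1}\|B\|^2\big)^{n-1},
\]
and the two factors are independent. The matrix $E\cdot\mathrm{Id}$ satisfies the constraint on $K$, so $q(\bar K)\le CN$. Consequently, under the conditioning, both $\|K\|^2$ and $\|B\|^2$ are at most $CN$ plus a chi-square variable with at most $CN$ degrees of freedom. The second factor thus has $L^\beta$ norm at most $N^{Cn}$.

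For the first factor, expand in the diagonal entries of $H'$, whose standard deviations are at least $c/\sqrt W$. Lemma~\ref{lem:affine} gives
\begin{align*}
 \|\det(H'-E+i\eta)\|_\beta&\le\sum_I\eta^{|I|}\,\|\partial_I\det(H'-E)\|_\beta\\
 &\le(1+C\eta\sqrt W)^NZ_0^{1/\beta}\le CZ_0^{1/\beta}.
\end{align*}
This proves the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:envelope}]
We bound each factor of the fraction in \eqref{exact}. Clearly $1\le1/r_o\le ne^{\|\nabla t\|}$ and $j_0\le m_x\le\exp(\max_{y\sim x}|t_y-t_x|)$. By Lemma~\ref{lem:admissible},
\[
 (2j_0)^n\le\det(m+J)\le2^n\prod_xm_x .
\]
The matrix $\diag(r)(m-J)\diag(r)$ is the Laplacian with conductances $J_{xy}r_xr_y$. The matrix-tree theorem and Hadamard's inequality then give, for the tree used above,
\[
 j_0^ne^{-\|\nabla t\|}\le\prod_{x\ne o}\frac{J_{xx'}r_{x'}}{r_x}\le\det(m-J)^{(o)}\le\prod_{x\ne o}m_x\le e^{2\|\nabla t\|}.
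\]
Together with Lemma~\ref{lem:Z}, these bounds show that \eqref{exact} equals
\begin{equation}\label{unnormalized}
 Z_0\exp\big(-wS_E(t)+O(n\log N+\|\nabla t\|)\big).
\end{equation}

It remains to estimate the normalizing constant. Using the increments along a spanning tree as coordinates, we see that $\int_\cT e^{-\|\nabla t\|}dt\le2^{n-1}$. By Corollary~\ref{cor:basic}(i) and (ii), the integral of \eqref{unnormalized} is therefore at most $N^{Cn}Z_0$ when $W\ge C$. Restricting the integral to $\|t\|_\infty\le1/N$ and using Corollary~\ref{cor:basic}(iii), we see that it is at least $N^{-Cn}Z_0$. This proves the estimate on $p_E$.

The same two arguments give, for every measurable $F\ge0$ and every $t^*\in\cT$,
\begin{gather}
 \int_\cT F(t)\,p_E(t)\,dt\le N^{Cn}\sup_{t}F(t)\,e^{-(w-C)S_E(t)},\label{U}\\
 \Prob_E\big(\|t-t^*\|_\infty\le1/N\big)\ge N^{-Cn}e^{-(w+C)S_E(t^*)}.\label{Lw}
\end{gather}
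For fixed $J$, these are the upper and lower bounds of the large deviation principle. The remaining assertions follow from Corollary~\ref{cor:basic}.
\end{proof}

\section{Tails on the torus}

From now on, $J$ is given by \eqref{torus}. Sites are represented by points of $(-L/2,L/2]^d$. Let $\Delta$ be the lattice Laplacian and let $\bar t=n^{-1}\sum_xt_x$. Sums of powers of $\nabla t$ run over unoriented edges. For a function $\xi$ with zero sum, $\cG\xi$ denotes the solution with zero sum of $-\Delta\cG\xi=\xi$.

\subsection{Bounds on the rate function}

\begin{lemma}\label{lem:test}
Assume that $|\nabla t|\le2$ on every edge, and put
\[
 \mathcal E(t)=\kappa j\sum(\nabla t)^2+C\sum(\nabla t)^4+C\sum_x(\Delta t)_x^2
\]
with a sufficiently large $C$. Then $S_E(t)\le\mathcal E(t)$, and
\[
 S_E(t+s\one_{\{o\}})\le\mathcal E(t)+2ds+C,\qquad s\ge0.
\]
\end{lemma}

\begin{proof}
We have
\[
 S_0(t)\le\sum_x(m_x-1)=2j\sum(\cosh\nabla t-1),\qquad |m_x-1|\le j|(\Delta t)_x|+C\sum_{y\sim x}(t_y-t_x)^2 .
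\]
The first claim follows from Lemma~\ref{lem:upper} with $V=\emptyset$. For the second, let $V$ consist of $o$ and its neighbors. Adding $s\one_{\{o\}}$ to $t$ does not change $m_x$ outside $V$. It decreases $\ell_o$, and it increases $\ell_x$ by at most $s$ at each of the $2d$ neighbors of $o$. Since $|\ell_x(t)|\le2$, Lemma~\ref{lem:upper} again gives the claim.
\end{proof}

The lower bounds rest on the Gibbs variational inequality. Let $P$ be a nonnegative matrix, supported where $J$ is positive, with row sums $\omega_x>0$. Jensen's inequality in each row gives
\begin{equation}\label{gibbs}
 \sum_x\omega_x\ell_x\ge\sum_{x,y}P_{xy}(t_y-t_x)-\sum_{x,y}P_{xy}\log\frac{P_{xy}}{\omega_xJ_{xy}}.
\end{equation}
We call the last sum the entropy of $P$. The entropy of each row is nonnegative.

\begin{lemma}\label{lem:flow}
Let $\xi$ have zero sum, let $\varphi\ge0$, and assume that $\vartheta:=\varphi\|\nabla\cG\xi\|_\infty\le c$. Then for all $t$,
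\[
 S_E(t)\ge\varphi\bra{\xi,t}-(1+C\vartheta)\,\varphi^2\Big(\frac{\bra{\xi,\cG\xi}}{4\kappa j}+C|\xi|^2\Big).
\]
\end{lemma}

\begin{proof}
For neighbors $x,y$, define
\begin{equation}\label{theta}
 \theta_{xy}=\frac\varphi2\big((\cG\xi)_y-(\cG\xi)_x\big),\qquad\text{so that}\qquad(\dv\theta)_x:=\sum_{y\sim x}\theta_{xy}=-\frac{\varphi\xi_x}{2}.
\end{equation}
Put $P_{xy}=\kappa j+\theta_{xy}$ and $P_{xx}=\kappa J_{xx}-(\dv\theta)_x$. This matrix is nonnegative if $c$ is small, and its row sums are $\kappa$. Since $\theta$ is antisymmetric, the first sum on the right of \eqref{gibbs} is $-2\bra{\dv\theta,t}=\varphi\bra{\xi,t}$. The inequality
\[
 (1+s)\log(1+s)-s\le(1+|s|)s^2/2,\qquad|s|\le1,
\]
bounds the entropy of the row $x$ by
\begin{equation}\label{row}
 (1+C\vartheta)\Big(\sum_{y\sim x}\frac{\theta_{xy}^2}{2\kappa j}+C\varphi^2\xi_x^2\Big).
\end{equation}
Finally, $\sum_x\sum_{y\sim x}\theta_{xy}^2=\varphi^2\bra{\xi,\cG\xi}/2$, and $S_E\ge\kappa S_0$ by Corollary~\ref{cor:basic}.
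\end{proof}

For $d\ge2$, we need two estimates on $\cG$. Let $\lambda(k)=2\sum_i(1-\cos k_i)$ for $k\in(2\pi/L)\Lambda$. Then
\[
 \gamma_L:=\frac1n\sum_{k\ne0}\frac1{\lambda(k)}=\begin{cases}\frac1{2\pi}\log L+O(1),&\text{if }d=2,\\O(1),&\text{if }d\ge3,\end{cases}
 \qquad \frac1n\sum_{k\ne0}\lambda(k)^{-3/4}\le C.
\]
Let $\pi$ be a probability vector and $\xi=\pi-1/n$. Since $|\hat\pi|\le1$, H\"older's inequality and Parseval's identity yield
\begin{equation}\label{green}
 \bra{\xi,\cG\xi}\le\gamma_L,\qquad
 \|\nabla\cG\xi\|_\infty\le\frac1n\sum_{k\ne0}\frac{|\hat\pi(k)|}{\sqrt{\lambda(k)}}\le C\Big(\sum_x\pi_x^2\Big)^{1/3}.
\end{equation}

The next lemma allows every strength $\varphi$ below the saturation value $2d$.

\begin{lemma}\label{lem:core}
Let $d\ge2$, $\varphi_0<2d$ and $\varepsilon>0$. There is a constant $C'=C'(d,j,\delta,\varphi_0,\varepsilon)$ such that for $L\ge C'$, $0\le\varphi\le\varphi_0$ and all $t$,
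\[
 S_E(t)\ge\varphi\,(t_o-\bar t\,)-(1+\varepsilon)\frac{\varphi^2\gamma_L}{4\kappa j}-C'.
\]
\end{lemma}

\begin{proof}
Fix $c_0>0$ such that $\varphi_0/(2d)+4dc_0\le1$ and $c_0\le\kappa j$ for all $|E|\le2-\delta$. Let $R$ be a large integer, to be fixed below, and let $L>4R+5$. We apply Lemma~\ref{lem:convex} with
\[
 f_x=\frac12\min\Big\{1,\frac{(|x|_\infty-R)_+}{R}\Big\}.
\]
Then $\omega_x=1$ for $|x|_\infty\le R$, and $\omega_x=\kappa$ for $|x|_\infty>2R$. Since $|Jf-f|\le1/(2R)$, we have $\kappa-1/R\le\omega_x\le1$ everywhere. The lemma gives
\[
 S_E(t)\ge\sum_x\omega_x\ell_x-4(4R+1)^d .
\]

We use \eqref{gibbs} with $P_{xy}=Q_{xy}+\sigma_{xy}+\theta_{xy}$ for neighbors $x,y$, and with the diagonal chosen so that the row sums are $\omega_x$. The three parts are as follows.
\begin{itemize}
\item $Q$ is symmetric. It equals $\kappa j$ on the edges with both ends in $\{|x|_\infty>2R\}$, and $c_0$ on all other edges.
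\item $\sigma$ carries mass to $o$ along the $2d$ half-axes. For $1\le k\le R$, its value on the oriented edge from $\pm ke_i$ to $\pm(k-1)e_i$ is $\frac{\varphi}{2d}\cdot\frac{R-k+1}{R}$. It vanishes elsewhere.
\item $\theta$ is given by \eqref{theta} with $\xi=\pi-1/n$, where $\pi$ is the uniform distribution on the $2dR$ points $\pm ke_i$.
\end{itemize}
By \eqref{green}, $\|\theta\|_\infty\le CR^{-1/3}$. For large $R$, we thus have $\|\theta\|_\infty\le c_0$, and the off-diagonal entries of $P$ are nonnegative. So are the diagonal entries, because
\[
 P_{xx}\ge\begin{cases}1-4dc_0-\varphi/(2d),&\text{if }|x|_\infty\le R,\\
 \kappa(1-2dj)-1/R-2d\|\theta\|_\infty,&\text{otherwise.}\end{cases}
\]

In the first sum on the right of \eqref{gibbs}, the contributions of $Q$, $\sigma$ and $\theta$ are $0$, $\varphi(t_o-\bra{\pi,t})$ and $\varphi(\bra{\pi,t}-\bar t\,)$, respectively. Each row with $|x|_\infty\le2R+1$ has entropy at most $\log(1/j_0)$. The other rows have the same form as in Lemma~\ref{lem:flow} and satisfy \eqref{row} with $\vartheta\le CR^{-1/3}$. By \eqref{green}, their total entropy is at most
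\[
 (1+CR^{-1/3})\Big(\frac{\varphi^2\gamma_L}{4\kappa j}+C\Big).
\]
It remains to fix $R$ large enough.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:KR}, the direction of the block $\psi(o,\cdot)$ is uniform on the sphere and independent of $t$. Therefore $|\psi(o,1)|^2=r_o\zeta$, where $\zeta$ is independent of $t$ and has the beta distribution with parameters $(\beta/2,\beta(W-1)/2)$. We have
\begin{equation}\label{beta}
 \Prob(\zeta\ge b)\le e^{1-wb}\quad(b\ge0),\qquad
 \Prob(\zeta\ge b)\ge W^{-1}e^{-w(b+b^2)}\quad(0\le b\le\tfrac12).
\end{equation}
Indeed, for $\beta=2$ and $b\le1$ the probability is $(1-b)^{w-1}$. For $\beta=1$, the same expression is the tail of the sum of two squared coordinates, which dominates $\zeta$. In that case the density of $\zeta$ at $s$ is at least $\frac12(1-s)^{(W-3)/2}$, and this gives the lower bound.

Put $U=u/W$ and $b(t)=U/(nr_o)$. Denote by $\mathcal P$ the probability in \eqref{main}, that is, the probability of $\{\zeta\ge b(t)\}$. Changing $t$ by at most $1/N$ in each coordinate changes $b(t)$ by a factor at most $e^{2/N}$. Hence \eqref{U}, \eqref{Lw} and \eqref{beta} imply
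\begin{align}
 \log\mathcal P&\le-(w-C)\inf_t\big\{b(t)+S_E(t)\big\}+Cn\log N,\label{up}\\
 \log\mathcal P&\ge-(w+C)\big(b(t^*)+b(t^*)^2+S_E(t^*)\big)-Cn\log N\label{low}
\end{align}
for every $t^*$ with $b(t^*)\le1/4$. We will also use the following consequence of Jensen's inequality:
\begin{equation}\label{jensen}
 nr_o\le e^{t_o-\bar t},\qquad\text{so that}\qquad b(t)\ge Ue^{-(t_o-\bar t\,)_+}.
\end{equation}

\begin{proof}[Proof of {\rm(i)}]
Let $A=2\pi\kappa j/\log L$ and $\tau_c=2/A=\alpha_c\log L$. For $\tau\ge0$, define
\[
 h(\tau)=\max_{0\le\varphi\le4}\Big(\varphi\tau-\frac{\varphi^2}{4A}\Big)=
 \begin{cases}A\tau^2,&\text{if }\tau\le\tau_c,\\4\tau-2\tau_c,&\text{if }\tau>\tau_c.\end{cases}
\]
We may assume that $u>0$. The function $Ue^{-\tau}+h(\tau)$ is convex, and its minimizer $\tau_*>0$ solves
\[
 b_*:=Ue^{-\tau_*}=h'(\tau_*)=\min\{2A\tau_*,4\}.
\]
Thus $\tau_*=z$ if $u\le4WL^{\alpha_c}$, and $\tau_*=\log(U/4)$ otherwise. Since $wA=\beta\pi g/(4\log L)$, in both cases
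\begin{equation}\label{Phi}
 \Phi(u)=w\big(b_*+h(\tau_*)\big)=w\min_{\tau\ge0}\big\{Ue^{-\tau}+h(\tau)\big\}.
\end{equation}

\emph{Upper bound.} Fix $\varepsilon\in(0,1/2)$. We claim that for large $L$, all $t$ and all $0\le\varphi\le4(1-\varepsilon)$,
\begin{equation}\label{claim}
 S_E(t)\ge\varphi\,(t_o-\bar t\,)-(1+\varepsilon)\frac{\varphi^2}{4A}.
\end{equation}
Note that $\gamma_L/(4\kappa j)=1/(4A)+O(1)$ and $1/A\to\infty$. If $\varphi$ is smaller than a suitable $\varphi_1(\varepsilon)>0$, the claim follows from Lemma~\ref{lem:flow} with $\xi=\one_{\{o\}}-1/n$, together with \eqref{green}. For $\varphi\ge\varphi_1$, it follows from Lemma~\ref{lem:core} with $\varepsilon/2$ in place of $\varepsilon$, because the constant $C'$ is then negligible compared with $\varphi^2/A$.

Let $\tau=(t_o-\bar t\,)_+$. In \eqref{claim}, take $\varphi$ to be $1-\varepsilon$ times the maximizer in the definition of $h(\tau)$. This gives $S_E(t)\ge(1-\varepsilon)h(\tau)$. By \eqref{jensen} and \eqref{Phi},
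\[
 b(t)+S_E(t)\ge(1-\varepsilon)\Phi(u)/w ,
\]
and \eqref{up} gives the upper bound in \eqref{main}.

\emph{Lower bound.} With $|x|$ the Euclidean norm, let
\[
 \chi_x=\Big(\log\frac{L}{2\max\{|x|,1\}}\Big)_+ .
\]
On an edge at $x$ in the direction $i$, inside the disc of radius $L/2$, the gradient of $\chi$ is $-x_i/|x|^2+O(|x|^{-2})$ for $x\ne o$. Moreover, $\Delta\chi$ is $O(1/L)$ within distance $2$ of the boundary of the disc, and $O((1+|x|)^{-2})$ elsewhere. Hence
\[
 \sum(\nabla\chi)^2=2\pi\log L+O(1),\qquad\sum(\nabla\chi)^4+\sum_x(\Delta\chi)_x^2\le C.
\]
The average of $e^{\alpha\chi}$ over the torus is bounded for $\alpha=2-\delta/4$. By convexity in $\alpha$, it is at most $1+C\alpha$ for $0\le\alpha\le2-\delta/4$.

For $0\le\tau\le(2-\delta/4)\log(L/2)$, consider the profile
\[
 t^\tau=\frac{\min\{\tau,\tau_c\}}{\log(L/2)}\,\chi+(\tau-\tau_c)_+\one_{\{o\}},
\]
whose value at $o$ is $\tau$. Lemma~\ref{lem:test} and the above estimates give
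\begin{equation}\label{profile}
 S_E(t^\tau)\le\Big(1+\frac{C}{\log L}\Big)h(\tau),\qquad nr_o(t^\tau)\ge\exp\Big(\tau-\frac{C_1\tau}{\log L}\Big)
\end{equation}
for some constant $C_1$. Here the second term of $t^\tau$ is present only when $\tau>\tau_c$. In that case both $\tau$ and $h(\tau)$ are at least $c\log L$, which absorbs the additive constant in Lemma~\ref{lem:test} and the contribution $e^\tau/n\le1$ of the site $o$ to the average of $e^{t^\tau}$.

Put $\alpha_*=\tau_*/\log L$. For large $L$ we have $\alpha_*\le2-\delta/2$. Otherwise the assumption $U\le L^{2-\delta}$ would give $b_*\le L^{-\delta/2}$, whereas $h'(\tau_*)\ge c$. Also $b_*\le4\pi\kappa j\alpha_*\le\pi\alpha_*$. Choose
\[
 \tau=\tau_*+(2C_1+5)\alpha_* .
\]
For large $L$, this lies in the range of \eqref{profile} and is at most $2\tau_*$. Therefore
\[
 b(t^\tau)\le b_*e^{-5\alpha_*}\le\min\Big\{b_*,\frac{\pi}{5e}\Big\}\le\frac14 .
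\]
Since $h(\tau)/\tau^2$ is nonincreasing, $h(\tau)\le(1+C/\log L)h(\tau_*)$. Since $\alpha_*\le2$, we also have $b_*^2\le\pi^2\alpha_*^2\le Ch(\tau_*)/\log L$. Altogether,
\[
 b(t^\tau)+b(t^\tau)^2+S_E(t^\tau)\le\Big(1+\frac{C}{\log L}\Big)\big(b_*+h(\tau_*)\big).
\]
The lower bound now follows from \eqref{low} and \eqref{Phi}.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Set
\[
 \rho=2\sqrt{\frac{\kappa jN}{u}},\qquad\varphi=\frac{8\kappa j}{\rho}=\frac{2\rho u}{N}.
\]
The assumptions mean that $\rho\to\infty$ and $\rho/L\to0$. Note that $\varphi\to0$ and $\Phi(u)=2w\varphi$. Let $\chi_x=-2\log(1+|x|/\rho)$. Comparing sums with integrals, we find
\[
 \Sigma:=\sum_xe^{\chi_x}=(2+o(1))\rho,\qquad\sum(\nabla\chi)^2\le\frac8\rho,\qquad\sum(\nabla\chi)^4+\sum_x(\Delta\chi)_x^2\le\frac{C}{\rho^2}.
\]
Thus $b(\chi)=u\Sigma/N=(1+o(1))\varphi$, and $S_E(\chi)\le(1+o(1))\varphi$ by Lemma~\ref{lem:test}. The lower bound follows from \eqref{low}.

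For the upper bound, let $\pi=e^\chi/\Sigma$, $\xi=\one_{\{o\}}-\pi$ and $\tau=\bra{\xi,t}$. The entropy of $\pi$ is
\[
 \log\Sigma-\bra{\pi,\chi}=\log(2\rho)+2+o(1),
\]
since $\int_0^\infty2(1+s)^{-2}\log(1+s)\,ds=2$. By Jensen's inequality, $\log\sum_xe^{t_x}$ is at least $\bra{\pi,t}$ plus this entropy. Hence, uniformly in $t$,
\[
 b(t)=\frac uN\sum_xe^{t_x-t_o}\ge\varphi\,e^{2-\tau+o(1)}\ge\varphi\,(3-\tau+o(1)).
\]
The function $\cG\xi$ is even. For $0\le x<L/2$, its gradient on the edge $\{x,x+1\}$ has absolute value
\[
 \frac12\sum_{|y|>x}\pi_y\le\frac{\rho}{\Sigma\,(1+x/\rho)} .
\]
It follows that $\|\nabla\cG\xi\|_\infty\le1/2$ and $\bra{\xi,\cG\xi}=\sum(\nabla\cG\xi)^2\le(1+o(1))\rho/2$. Lemma~\ref{lem:flow} then gives $S_E(t)\ge\varphi\,(\tau-1+o(1))$. Adding the two inequalities, we get $b(t)+S_E(t)\ge(2+o(1))\varphi$, and \eqref{up} applies.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
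Fix $0<\varphi<2d$, and let $\tau=(t_o-\bar t\,)_+$. Since $\gamma_L$ is bounded and $S_E\ge0$, Lemma~\ref{lem:core} and \eqref{jensen} give
\[
 b(t)+S_E(t)\ge Ue^{-\tau}+\varphi\tau-O(1)\ge\varphi\log U-O(1),
\]
where the constants depend on $\varphi$. As $U\to\infty$ and $\varphi$ is arbitrary, \eqref{up} gives the upper bound with $\Phi(u)=2dw\log U$.

For the lower bound, take $t^*=\log(8U)\one_{\{o\}}$. Since $U\le n/8$,
\[
 nr_o(t^*)\ge\frac{8Un}{n+8U}\ge4U .
\]
Hence $b(t^*)\le1/4$. By Lemma~\ref{lem:test}, $S_E(t^*)\le2d\log U+C$, and \eqref{low} completes the proof.
\end{proof}

\section{Concluding remarks}

We close with three comments on the results.

\begin{itemize}
\item[(i)] (Optimal profiles) The profiles used for the lower bounds are those found in the physics literature \cite{FE2,Mirlin}. The envelope decays like $|x|^{-2}$ outside a core in dimension one, and like a power $|x|^{-\alpha}$ depending on the amplitude in dimension two. Above the threshold $\alpha_c$, and in dimensions $d\ge3$, a spike at a single site is added. Its cost is linear in the logarithm of its height and is determined by the coordination number of the lattice. A continuum $\sigma$-model does not see this effect. In particular, neither a log-normal nor a log-cube law describes the far tail of the orbital model in dimension three.

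\item[(ii)] (Weak multifractality) The Legendre transform of the log-normal exponent $\beta\pi g\tau^2/(4\log L)$ is $q^2\log L/(\beta\pi g)$. This is the quadratic term of the multifractal exponents predicted in \cite{FE1,FE2}. Our estimates concern probabilities that are exponentially small in a power of $W$. They give no information on the corrections to moments of a fixed order $q$.

\item[(iii)] (Larger samples) The restriction on $L$ comes from the term $n\log N$ in Theorem~\ref{thm:envelope}. The formula \eqref{exact} itself is exact for all $L$ and $W$. To prove \eqref{FE} up to the localization length, one would have to control the ratios of the conditional determinants $Z(t)$, and the fluctuations of $t$, with errors that do not grow with the volume. This remains open.
\end{itemize}

\end{document}
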